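\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OS}{\mathcal{O}_{K,S}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calD}{\mathcal{D}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cond}{cond}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Injective polynomials in two variables]{Injective polynomials in two variables over number fields and their large subrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedman asked whether some polynomial defines an injection $\Q\times\Q\to\Q$. We give an explicit polynomial which is injective on $\Q\times\Z$. For every number field $K$, we also construct polynomials which are injective on $R\times R$ for subrings $R\subset K$ in which a set of primes of density arbitrarily close to $1$ is inverted.

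We do not settle Friedman's question unconditionally. We show that a positive answer over $K$ follows from the $abc$ conjecture for $K$ with any fixed exponent. Earlier conditional answers assume a four-term $abc$ conjecture or the Bombieri--Lang conjecture.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a number field and let $f\in K[X,Y]$. We are concerned with the equation
\begin{equation}\label{main-equ}
  f(x,y)=f(z,w).
\end{equation}
Call a solution \textit{trivial} if $(x,y)=(z,w)$. Friedman asked whether there is an $f\in\Q[X,Y]$ for which all rational solutions are trivial, and Zagier suggested that $X^7+3Y^7$ might be an example (see \cite{Cornelissen,Poonen}). The question is open over every number field.

For integer solutions, such an $f$ is easily made from Cantor's pairing function. Cornelissen \cite{Cornelissen} treated function fields, and deduced a positive answer over $\Q$ from a generalization of the $abc$ conjecture to four terms. Poonen \cite{Poonen} deduced a positive answer over every number field from the Bombieri--Lang conjecture for surfaces. Unconditionally, Pasten \cite{Pasten} constructed an affine surface with a Zariski dense set of $K$-points, together with a regular function which is injective on them. His surface is an open subset of the square of an elliptic curve.

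Here we keep the affine plane and restrict the denominators instead. For a set $S$ of primes of $K$, possibly infinite, let $\OS$ be the ring of elements of $K$ which are integral at all primes outside $S$. Write $Nv$ for the norm of a prime $v$.

\begin{theorem}\label{main-theorem}
\leavevmode
\begin{enumerate}
\item[{\rm (I)}] Let $S$ be a set of primes of a number field $K$. Suppose there is a prime number $q\ge 7$ such that only finitely many $v\in S$ satisfy $Nv\equiv 1 \pmod q$. Then some $f\in\OK[X,Y]$ is injective on $\OS\times\OS$.
\item[{\rm (II)}] The polynomial
\[
  f(X,Y)=m(Y)^{10}\,(m(Y)+1)\,(X^3+2)^{11},\qquad m(Y)=2Y^2+Y+11^4,
\]
is injective on $\Q\times\Z$.
\end{enumerate}
\end{theorem}

Part (I) applies to every finite set $S$. By Chebotarev's theorem, the primes with $Nv\equiv1\pmod q$ have density $1/[K(\zeta_q):K]$. Hence it also applies to sets $S$ of density arbitrarily close to $1$ which contain any prescribed finite set. Such large subrings are familiar as approximations to $K$ from the work of Shlapentokh \cite{Shlapentokh} and Poonen \cite{Poonen-H10} on Hilbert's tenth problem. We are not aware of an earlier result on \eqref{main-equ} over these rings, or over $\Q\times\Z$.

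Our second theorem identifies an obstruction to removing the restrictions on denominators. Let $h$ be the logarithmic height relative to $K$. For $u\in K\setminus\{0,1\}$, let $\cond(u)$ be the sum of $\log Nv$ over the primes $v$ at which $u$ and $1-u$ are not both units.

\begin{theorem}\label{thm:obstruction}
Let $K$ be a number field and let $A\ge1$. There is a polynomial $f\in K[X,Y]$ such that every non-trivial solution of \eqref{main-equ} in $K$ gives rise to an element $u\in K\setminus\{0,1\}$ with
\[
  h(u)>A\,(\cond(u)+1).
\]
\end{theorem}

The \textit{weak $abc$ conjecture for $K$} asserts that for some $A$ there is no such $u$. It follows from the usual $abc$ conjecture for $K$, and it allows an arbitrarily large exponent.

\begin{corollary}\label{assume-conj}
Assume the weak $abc$ conjecture for $K$. Then some $f\in K[X,Y]$ is injective on $K\times K$. In particular, Friedman's question has a positive answer if the minimal discriminants of elliptic curves over $\Q$ are bounded in absolute value by a polynomial in their conductors.
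\end{corollary}

The hypotheses in \cite{Cornelissen,Poonen} concern points on surfaces, while that of Corollary~\ref{assume-conj} concerns only points on a line. It is nevertheless unproved, so the corollary is conditional. Theorems~\ref{main-theorem} and~\ref{thm:obstruction} are unconditional.

The proofs rest on three constructions.
\begin{enumerate}
\item The cyclotomic form $(X^q-Y^q)/(X-Y)$ has no cancellation at primes $v\nmid q$ with $Nv\not\equiv1\pmod q$. Roth's theorem is therefore needed at only finitely many places, even when $S$ is infinite.
\item A large integer $m$ is determined by the class of $1+1/m$ modulo $11$th powers, so an $11$th power can be used to store a second, rational, variable. We prove this by the hypergeometric method of Thue and Siegel; compare \cite{Baker,Bennett}.
\item Taking exponents in geometric progression forces two points on a fibre of $f$ to be congruent modulo many primes. The way we then bound the product of these primes follows Langevin's deduction of the Erd\H{o}s--Woods conjecture from $abc$ \cite{Langevin}.
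\end{enumerate}
As in \cite{Poonen}, we remove finitely many unwanted points by composing with an injective polynomial in one variable.

\section{Heights and Roth's theorem}

Throughout, $K$ is a number field of degree $d$. For a prime $v$ we put $|t|_v=(Nv)^{-\ord_v t}$. At a real place $|\cdot|_v$ is the usual absolute value, and at a complex place it is the square of the usual one. Then $\prod_v|t|_v=1$ for $t\in K^*$. Define
\[
  h(t)=\sum_v\log\max(1,|t|_v),\qquad h(x,y)=\sum_v\log\max(1,|x|_v,|y|_v),
\]
where the sums run over all places. We have $\max(h(x),h(y))\le h(x,y)$, and $h(x/y)\le h(x,y)$ if $y\ne0$. We also have
\begin{equation}\label{height-rules}
  h(t^n)=|n|\,h(t),\qquad h(st)\le h(s)+h(t),\qquad h(s\pm t)\le h(s)+h(t)+d\log2 .
\end{equation}
By Northcott's theorem, $K$ has only finitely many elements of bounded height.

For a finite set $\calP$ of primes, put $\deg\calP=\sum_{v\in\calP}\log Nv$. Since $h(t)=h(1/t)$, every $t\in K^*$ satisfies
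\begin{equation}\label{divisor-bound}
  \deg\{v:\ord_v t>0\}\le h(t),\qquad \sum_{v\nmid\infty}|\ord_v t|\log Nv\le 2h(t).
\end{equation}

We use Roth's theorem in the following form.

\begin{theorem}\label{roth}
Let $T$ be a finite set of places of $K$. For each $v\in T$, extend $|\cdot|_v$ to $\overline K$ and choose $\alpha_v\in\overline K$. For every $\kappa>2$, only finitely many $t\in K$ satisfy
\[
  \prod_{v\in T}\min(1,|t-\alpha_v|_v)\le e^{-\kappa h(t)}.
\]
\end{theorem}

\begin{proof}
See \cite[Chapter 7, Theorem 1.1]{Lang}.
\end{proof}

\section{The cyclotomic form on large subrings}\label{sec:cyclotomic}

In this section $q\ge7$ is a prime number with $\zeta_q\notin K$, and $S$ is a set of primes of which only finitely many satisfy $Nv\equiv1\pmod q$. Implied constants depend only on $K$, $q$ and $S$.

Let $T$ be the finite set consisting of the archimedean places, the primes above $q$, and the primes $v\in S$ with $Nv\equiv1\pmod q$. Put
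\[
  \Phi(X,Y)=\frac{X^q-Y^q}{X-Y}=\prod_{j=1}^{q-1}(X-\zeta_q^jY).
\]
For $(x,y)\in K^2\setminus\{(0,0)\}$ we have $\Phi(x,y)\ne0$, and we define
\[
  \lambda_v(x,y)=\log\frac{\max(|x|_v,|y|_v)^{q-1}}{|\Phi(x,y)|_v}.
\]
This quantity is unchanged when $(x,y)$ is multiplied by an element of $K^*$.

\begin{lemma}\label{local-terms}
Let $(x,y)\in K^2\setminus\{(0,0)\}$. Then $\lambda_v(x,y)=0$ for $v\in S\setminus T$, and
\[
  \sum_{v\in T}\max(0,\lambda_v(x,y))\le 3h(x,y)+O(1).
\]
\end{lemma}

\begin{proof}
Let $v\in S\setminus T$, and scale so that $\max(|x|_v,|y|_v)=1$. Suppose that $\Phi(x,y)\equiv0\pmod v$. Then $y$ is a unit at $v$, because $\Phi(x,0)=x^{q-1}$. The reduction of $x/y$ is a $q$th root of unity, and it is not $1$ because $\Phi(1,1)=q$. Thus $q$ divides $Nv-1$, a contradiction. This proves the first assertion.

If $y=0$, all the $\lambda_v$ vanish. Otherwise put $t=x/y$. For $v\in T$, let $\alpha_v$ be a root of $\Phi(X,1)$ nearest to $t$ with respect to $|\cdot|_v$. Since the roots are distinct, every other root $\alpha$ satisfies $|t-\alpha|_v\gg\max(1,|t|_v)$. Moreover,
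\[
  |t-\alpha_v|_v\gg\max(1,|t|_v)\min(1,|t-\alpha_v|_v).
\]
It follows that
\[
  \max(0,\lambda_v(x,y))\le-\log\min(1,|t-\alpha_v|_v)+O(1).
\]
There are finitely many possible tuples $(\alpha_v)_{v\in T}$, and we apply Theorem~\ref{roth} to each with $\kappa=3$. No $\alpha_v$ lies in $K$, so the finitely many exceptional $t$ can be absorbed in the constant.
\end{proof}

\begin{proposition}\label{expansion}
Let $x,y\in\OS$. Then
\[
  h(\Phi(x,y))\ge 3h(x,y)-O(1).
\]
If $x\ne y$, then also
\[
  h(x^q-y^q)\ge 3h(x,y)-O(1).
\]
\end{proposition}

\begin{proof}
We may assume that $(x,y)\ne(0,0)$. Let $\Sigma$ be the set of places at which $\max(|x|_v,|y|_v)>1$. Then $\Sigma\subset S\cup T$, and Lemma~\ref{local-terms} gives
\begin{equation}\label{sum-Phi}
  \sum_{v\in\Sigma}\log|\Phi(x,y)|_v=(q-1)h(x,y)-\sum_{v\in\Sigma}\lambda_v(x,y)\ge(q-4)h(x,y)-O(1).
\end{equation}
The left side is at most $h(\Phi(x,y))$, and $q-4\ge3$. This proves the first inequality.

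If $x\ne y$, the product formula gives
\[
  \sum_{v\in\Sigma}\log|x-y|_v=-\sum_{v\notin\Sigma}\log|x-y|_v\ge-d\log2 .
\]
Adding this to \eqref{sum-Phi} proves the second inequality.
\end{proof}

\begin{theorem}\label{finitely-many}
Let
\[
  g(X,Y)=\bigl(\Phi(X,Y)^q+X\bigr)^q+Y.
\]
Then the equation $g(x,y)=g(z,w)$ has only finitely many non-trivial solutions in $\OS$.
\end{theorem}

\begin{proof}
Consider a non-trivial solution. By symmetry we may assume that $\eta:=h(x,y)\ge h(z,w)$. Put
\[
  a=\Phi(x,y),\qquad a'=\Phi(z,w),\qquad b=a^q+x,\qquad b'=(a')^q+z .
\]
These elements lie in $\OS$. By Proposition~\ref{expansion} we have $h(a)\ge3\eta-O(1)$. By \eqref{height-rules},
\[
  h(b)\ge q\,h(a)-h(x)-O(1)\ge2\eta-O(1).
\]

Suppose that $b\ne b'$. Since $b^q-(b')^q=w-y$, Proposition~\ref{expansion} gives
\[
  6\eta-O(1)\le h(w-y)\le2\eta+O(1).
\]

Suppose instead that $b=b'$. Then $y=w$, and so $x\ne z$. Since $a^q-(a')^q=z-x$, we have $a\ne a'$, and Proposition~\ref{expansion} gives
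\[
  9\eta-O(1)\le h(z-x)\le2\eta+O(1).
\]

In both cases $\eta$ is bounded, and we conclude by Northcott's theorem.
\end{proof}

\section{Rational approximations to $(1+1/m)^{1/11}$}

We need an irrationality measure which is uniform in $m$. Much sharper measures are known \cite{Baker,Bennett}. A crude one is enough here, and we include its proof, using the classical approximants in the form given by Mahler \cite{Mahler}.

Put $\nu=1/11$. For an integer $r\ge0$, define
\[
  A_r(W)=\sum_{j=0}^r\binom{r-\nu}{r-j}\binom{r+\nu}{j}W^j,\qquad
  B_r(W)=\sum_{j=0}^r\binom{r+\nu}{r-j}\binom{r-\nu}{j}W^j,
\]
and $D_r=\nu\prod_{l=1}^r(l^2-\nu^2)$.

\begin{lemma}\label{pade}
Let $w>1$ be real. For some $\xi\in[0,r+\nu]$ we have
\begin{equation}\label{remainder}
  E_r(w):=w^\nu B_r(w)-A_r(w)=\frac{D_r\,w^\xi(\log w)^{2r+1}}{(2r+1)!}.
\end{equation}
Furthermore, $A_{r+1}(w)B_r(w)\ne A_r(w)B_{r+1}(w)$.
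\end{lemma}

\begin{proof}
Consider the divided difference of the function $s\mapsto w^s$ at the $2r+2$ nodes $j$ and $j+\nu$, for $0\le j\le r$. The coefficient of $w^{j+\nu}$ in it is the reciprocal of
\[
  (-1)^{r-j}\,j!\,(r-j)!\prod_{l=j-r}^{j}(l+\nu).
\]
We have $\prod_{l=-r}^r(l+\nu)=(-1)^rD_r$, as well as
\[
  \prod_{l=j+1}^{r}(l+\nu)=(r-j)!\binom{r+\nu}{r-j},\qquad
  \prod_{l=-r}^{j-r-1}(l+\nu)=(-1)^j\,j!\binom{r-\nu}{j}.
\]
The coefficient is therefore $D_r^{-1}\binom{r+\nu}{r-j}\binom{r-\nu}{j}$. The coefficient of $w^j$ is obtained by replacing $\nu$ with $-\nu$, which changes the sign of $D_r$. Hence the divided difference equals $E_r(w)/D_r$, and \eqref{remainder} is the mean value theorem for divided differences.

The polynomial $A_{r+1}B_r-A_rB_{r+1}$ has degree at most $2r+1$ and equals $E_rB_{r+1}-E_{r+1}B_r$. Since $B_{r+1}(1)>0$, formula \eqref{remainder} shows that it vanishes at $1$ to order exactly $2r+1$. It is thus a non-zero multiple of $(W-1)^{2r+1}$.
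\end{proof}

\begin{proposition}\label{measure}
Let $m\ge11^4$ be an integer and let $\theta=(1+1/m)^{1/11}$. For all integers $a$ and $b$ with $b\ge m$,
\[
  \Bigl|\theta-\frac ab\Bigr|>\frac1{2b^9}.
\]
\end{proposition}

\begin{proof}
Put $w=1+1/m$, and let
\[
  P_r=(11^2m)^rA_r(w),\qquad Q_r=(11^2m)^rB_r(w).
\]
The number $\binom{r\pm\nu}{j}$ is integral at every prime other than $11$, and its valuation at $11$ is $-j-\ord_{11}(j!)\ge-2j$. Hence $P_r$ and $Q_r$ are integers.

The coefficients of $B_r$ are positive, and their sum is $\binom{2r}{r}\le4^r$ by Vandermonde's identity. As $w\le2$ and $8\cdot11^2\le m$, we obtain
\begin{equation}\label{Q-bound}
  0<Q_r\le(8\cdot11^2m)^r\le m^{2r}.
\end{equation}
In \eqref{remainder} we have $D_r/(2r+1)!\le\nu4^{-r}$, $w^\xi\le2^{r+1}$ and $\log w\le1/m$. Therefore $0<E_r(w)\le m^{-2r-1}$. Since $11^2\le m^{1/2}$, this gives
\begin{equation}\label{error-bound}
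  0<Q_r\theta-P_r\le m^{-r/2-1}.
\end{equation}

Let $r$ be the least integer with $m^{r/2}\ge b$. By Lemma~\ref{pade}, there is an $s\in\{r,r+1\}$ with $aQ_s\ne bP_s$. Using \eqref{error-bound}, we find
\[
  1\le|aQ_s-bP_s|\le bQ_s\Bigl|\theta-\frac ab\Bigr|+b\,|Q_s\theta-P_s|\le bQ_s\Bigl|\theta-\frac ab\Bigr|+\frac12 .
\]
Finally, $m^{(r-1)/2}<b$, so \eqref{Q-bound} gives $Q_s\le m^{2r+2}<b^4m^4\le b^8$.
\end{proof}

\begin{theorem}\label{power-classes}
The numbers $1+1/m$, for integers $m\ge11^4$, have pairwise distinct classes in $\Q^*/(\Q^*)^{11}$.
\end{theorem}

\begin{proof}
Suppose that $11^4\le m<m'$ and that
\[
  \frac{1+1/m}{1+1/m'}=\frac{(m+1)m'}{m(m'+1)}=\Bigl(\frac ab\Bigr)^{11},
\]
where $a$ and $b$ are coprime positive integers. With $\theta$ as in Proposition~\ref{measure}, we have $1<a/b<\theta<1+1/m$. Hence $b>m$.

On the other hand, $b^{11}$ divides $m(m'+1)$, so $b^{11}\le2mm'$. It follows that
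\[
  0<\theta-\frac ab=\frac ab\Bigl(\bigl(1+1/m'\bigr)^{1/11}-1\Bigr)\le\frac2{11m'}\le\frac{4m}{11\,b^{11}}<\frac1{2b^9}.
\]
This contradicts Proposition~\ref{measure}.
\end{proof}

\section{Conductors of points on a common fibre}\label{sec:conductors}

Fix an integer $M\ge3$. Put $B=16M$ and $c=d\log(2M)$, and let
\begin{equation}\label{def-F}
  F(X,Y)=\prod_{i=1}^M(X-i)^{B^i}\prod_{i=1}^M(Y-i)^{B^{M+i}}.
\end{equation}
By \eqref{height-rules}, we have $h(t-i)\le h(t)+c$ for $1\le i\le M$. For $t\in K\setminus\{1,\dots,M\}$, let $\calP(t)$ be the set of primes $v$ such that $\ord_v(t-i)>0$ for some $i$ in this range.

\begin{proposition}\label{common-fibre}
Let $x,y,z,w\in K$ satisfy $F(x,y)=F(z,w)\ne0$, and let $\eta$ be the largest of their heights. If $x\ne z$, then $\deg\calP(x)\le3\eta+2c$. If $y\ne w$, then $\deg\calP(y)\le3\eta+2c$.
\end{proposition}

\begin{proof}
Consider the $4M$ non-zero elements $t-i$, where $t$ runs through $x,y,z,w$ and $1\le i\le M$. Let $\calD$ be the set of primes $v$ at which one of them satisfies $|\ord_v(t-i)|\ge B/2$. By \eqref{divisor-bound},
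\[
  \deg\calD\le4M\cdot\frac{2(\eta+c)}{B/2}=\eta+c .
\]

Let $v\notin\calD$ be a prime. For $1\le i\le M$, put
\[
  e_i=\ord_v(x-i)-\ord_v(z-i),\qquad e_{M+i}=\ord_v(y-i)-\ord_v(w-i).
\]
Then $|e_j|<B$ for all $j$, and the hypothesis gives $\sum_{j=1}^{2M}e_jB^j=0$. If some $e_j$ were non-zero, the first such would be divisible by $B$. Hence all the $e_j$ vanish.

In particular, let $v\in\calP(x)\setminus\calD$, say with $\ord_v(x-i)>0$. Then $\ord_v(z-i)>0$ as well, and so $\ord_v(x-z)>0$. If $x\ne z$, we deduce from \eqref{divisor-bound} and \eqref{height-rules} that
\[
  \deg\calP(x)\le h(x-z)+\deg\calD\le(2\eta+c)+(\eta+c).
\]
The same argument applies to $y$ and $w$.
\end{proof}

\begin{proposition}\label{small-conductor}
There is a constant $c_1\ge0$, depending only on $K$ and $M$, with the following property. If $t\in K\setminus\{1,\dots,M\}$ satisfies $\deg\calP(t)\le3h(t)+2c$, then there is an element $u\in K\setminus\{0,1\}$ with
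\[
  h(u)\ge h(t)-c_1,\qquad \cond(u)\le\frac9M\,h(t)+c_1 .
\]
\end{proposition}

\begin{proof}
For $1\le i\le M$, let $\calP_i$ be the set of primes $v\nmid M!$ with $\ord_v(t-i)>0$. These are disjoint subsets of $\calP(t)$. Choose distinct indices $i,j,l$ for which the degrees are the three smallest. Then
\[
  \deg(\calP_i\cup\calP_j\cup\calP_l)\le\frac3M\,(3h(t)+2c).
\]
Define $u\in K\setminus\{0,1\}$ by
\[
  u=\frac{(j-l)(t-i)}{(j-i)(t-l)},\qquad\text{so that}\qquad 1-u=\frac{(l-i)(t-j)}{(j-i)(t-l)}.
\]
Let $v\nmid M!$ be a prime outside $\calP_i\cup\calP_j\cup\calP_l$. Then $t-i$, $t-j$ and $t-l$ all have valuation $\min(0,\ord_v t)$, so $u$ and $1-u$ are units at $v$. Consequently,
\[
  \cond(u)\le\frac{9h(t)+6c}{M}+d\log(M!).
\]

Finally, $t$ is the image of $u$ under a fractional linear transformation taken from a finite list which depends only on $M$. Each of these is a composite of translations, scalings and an inversion. By \eqref{height-rules}, it changes the height by a bounded amount.
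\end{proof}

\section{Proof of Theorem~\ref{main-theorem}}

\subsection{Proof of Theorem~\ref{main-theorem} (I)}

If $\zeta_q\in K$, then every prime $v\nmid q$ satisfies $Nv\equiv1\pmod q$. In that case $S$ is finite, and we may replace $q$ by any larger prime. We may therefore assume that $\zeta_q\notin K$, so that Section~\ref{sec:cyclotomic} applies.

Let $g$ be the polynomial of Theorem~\ref{finitely-many}, and let $Z\subset\OS$ be the finite set of all coordinates of non-trivial solutions of $g(x,y)=g(z,w)$ in $\OS$. Infinitely many primes of $K$ split completely in $K(\zeta_q)$, so there is a prime $v\notin S$. The elements of $\OS$ are integral at $v$.

Choose $n$ with $(Nv)^n>\#Z$. Then choose $\beta\in\OK$ which is not congruent modulo $v^n$ to any element of $Z$, and a non-zero element $\gamma$ of the ideal $v^n$. The map $x\mapsto\gamma x+\beta$ is an injection from $\OS$ to $\OS\setminus Z$. Hence
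\[
  f(X,Y)=g(\gamma X+\beta,Y)
\]
is injective on $\OS\times\OS$. \qed

\begin{remark}
The polynomial $g$ is explicit. The choice of $\beta$ and $\gamma$ is not, since Theorem~\ref{roth} is ineffective.
\end{remark}

\subsection{Proof of Theorem~\ref{main-theorem} (II)}

Suppose that $f(x,y)=f(z,w)$, where $x,z\in\Q$ and $y,w\in\Z$. Put $m=m(y)$ and $m'=m(w)$. Both are at least $11^4$, since $2n^2+n\ge0$ for every integer $n$. The equation can be written as
\[
  \Bigl(1+\frac1m\Bigr)\bigl(m(x^3+2)\bigr)^{11}=\Bigl(1+\frac1{m'}\Bigr)\bigl(m'(z^3+2)\bigr)^{11}.
\]
Neither side vanishes, because $-2$ is not a cube in $\Q$. Theorem~\ref{power-classes} gives $m=m'$, that is, $(y-w)(2y+2w+1)=0$. Hence $y=w$. It follows that $(x^3+2)^{11}=(z^3+2)^{11}$, and so $x=z$. \qed

\section{Proof of Theorem~\ref{thm:obstruction}}

Choose an integer $M\ge18A$, and let $F$, $c$ and $c_1$ be as in Section~\ref{sec:conductors}. Put
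\[
  \eta_0=2c_1+2A(c_1+1),\qquad Z=\{1,\dots,M\}\cup\{t\in K:h(t)\le\eta_0\}.
\]
The set $Z$ is finite.

We first construct a polynomial which is injective on $K$ and omits the values in $Z$. Let $q$ be a prime number with $\zeta_q\notin K$, and let $\beta\in K\setminus Z$. Let $v$ be a prime at which $e-\beta$ is a unit for every $e\in Z$, and choose $\gamma\in K$ with $\ord_v\gamma=1$. Then $\psi(X)=\gamma X^q+\beta$ is injective on $K$. For $t\in K$, the element $\psi(t)-\beta$ either vanishes or has valuation congruent to $1$ modulo $q$. Thus $\psi(t)\notin Z$.

We take
\[
  f(X,Y)=F(\psi(X),\psi(Y)).
\]
Applying $\psi$ to the coordinates of a non-trivial solution of \eqref{main-equ}, we obtain $x,y,z,w\in K\setminus Z$ with
\[
  F(x,y)=F(z,w)\ne0,\qquad (x,y)\ne(z,w).
\]
If $x=z$, replace both by $0$. If $y=w$, replace both by $0$. This preserves the displayed relations, because $F$ is the product of a polynomial in $X$ and a polynomial in $Y$, neither of which vanishes at $0$.

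Now let $t$ be one of $x,y,z,w$ of largest height. Then $h(t)>\eta_0$, and $t$ differs from the corresponding coordinate of the other point. After exchanging the two points if necessary, Proposition~\ref{common-fibre} gives $\deg\calP(t)\le3h(t)+2c$. The element $u$ of Proposition~\ref{small-conductor} then satisfies
\[
  A(\cond(u)+1)\le\frac{h(t)}2+A(c_1+1)<h(t)-c_1\le h(u).
\]
This proves the theorem. \qed

\begin{proof}[Proof of Corollary~\ref{assume-conj}]
For the first assertion, apply Theorem~\ref{thm:obstruction} with the constant $A$ of the weak $abc$ conjecture.

For the second, we recall the standard argument with the Frey curve (see \cite{Oesterle}). Write $u\in\Q\setminus\{0,1\}$ as $u=a/(a+b)$ with coprime integers $a$ and $b$. The curve $Y^2=X(X-a)(X+b)$ has minimal discriminant at least $2^{-8}(ab(a+b))^2\ge2^{-8}e^{2h(u)}$, and conductor at most $2^8e^{\cond(u)}$. A polynomial bound for the discriminant in terms of the conductor therefore implies the weak $abc$ conjecture for $\Q$.
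\end{proof}

\begin{thebibliography}{99}

\bibitem{Baker}
A.~Baker, \emph{Rational approximations to certain algebraic numbers}, Proc. London Math. Soc. (3) \textbf{14} (1964), 385--398.

\bibitem{Bennett}
M.~A. Bennett, \emph{Rational approximation to algebraic numbers of small height: the Diophantine equation $|ax^n-by^n|=1$}, J. Reine Angew. Math. \textbf{535} (2001), 1--49.

\bibitem{Cornelissen}
G.~Cornelissen, \emph{Stockage diophantien et hypoth\`ese $abc$ g\'en\'eralis\'ee}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{328} (1999), 3--8.

\bibitem{Lang}
S.~Lang, \emph{Fundamentals of Diophantine geometry}, Springer, New York, 1983.

\bibitem{Langevin}
M.~Langevin, \emph{Cas d'\'egalit\'e pour le th\'eor\`eme de Mason et applications de la conjecture $(abc)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{317} (1993), 441--444.

\bibitem{Mahler}
K.~Mahler, \emph{Ein Beweis des Thue-Siegelschen Satzes \"uber die Approximation algebraischer Zahlen f\"ur binomische Gleichungen}, Math. Ann. \textbf{105} (1931), 267--276.

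\bibitem{Oesterle}
J.~Oesterl\'e, \emph{Nouvelles approches du ``th\'eor\`eme'' de Fermat}, S\'eminaire Bourbaki, Exp.~694, Ast\'erisque \textbf{161--162} (1988), 165--186.

\bibitem{Pasten}
H.~Pasten, \emph{Bivariate polynomial injections and elliptic curves}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~22.

\bibitem{Poonen-H10}
B.~Poonen, \emph{Hilbert's tenth problem and Mazur's conjecture for large subrings of $\Q$}, J. Amer. Math. Soc. \textbf{16} (2003), 981--990.

\bibitem{Poonen}
B.~Poonen, \emph{Multivariable polynomial injections on rational numbers}, Acta Arith. \textbf{145} (2010), 123--127.

\bibitem{Shlapentokh}
A.~Shlapentokh, \emph{Diophantine definability over some rings of algebraic numbers with infinite number of primes allowed in the denominator}, Invent. Math. \textbf{129} (1997), 489--507.

\end{thebibliography}

\end{document}
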